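# THEOREMS A AND B AND GAGA IN INFINITE DIMENSIONAL PROJECTIVE SPACE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $P$ be the projective space of an infinite dimensional Hausdorff locally convex space, e.g., of any Banach space. We show that an analytic sheaf on $P$ with local finite free resolutions of bounded length is algebraic, has a finite resolution by sums of line bundles, and has no higher cohomology. It follows that finite rank vector bundles on subvarieties of finite codimension are split and acyclic. We also extend Kotzev's vanishing theorem for Dolbeault groups from degree one to all positive degrees.

## 1. INTRODUCTION.

Serre's GAGA theorem [Se], with its Theorems A and B, turns analytic questions on a projective space into questions about polynomials. We prove such theorems in infinite dimensions.

Let $X$ be an infinite dimensional Hausdorff locally convex space over $\mathbb C$, and $P=P(X)$ its space of lines. Let $\mathcal O$ and $\mathcal O(n)$ be the usual analytic sheaves on $P$, and $S=\bigoplus S_n$ the ring of continuous polynomials on $X$. Call a finite direct sum of sheaves $\mathcal O(n)$ *split*. For an $\mathcal O$-module $\mathcal F$ write $\operatorname{hd}\mathcal F\le m$ if near every point there is an exact sequence
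$$0\to\mathcal O^{r_m}\to\dots\to\mathcal O^{r_1}\to\mathcal O^{r_0}\to\mathcal F\to0, \tag{1.1}$$
and call $\mathcal F$ *perfect* if this holds for some $m$. On a finite dimensional manifold the perfect sheaves are exactly the coherent ones. Oka's coherence theorem is not available in our setting (cf. the introduction of [LP]), and we do not use it there.

Put $\beta_i(\mathcal F,x)=\dim\operatorname{Tor}_i^{\mathcal O_x}(\mathcal F_x,\mathbb C)$ and $\Gamma_*\mathcal F=\bigoplus_nH^0(P,\mathcal F(n))$. For a graded $S$-module $M$ let $\widetilde M$ be the degree zero part of $M\otimes_S\bigoplus_n\mathcal O(n)$.

The closest earlier results concern Dolbeault groups.

**Theorem 1.1.** *Let $X$ be a Banach space.*

(a) (Lempert [L]) *If $X$ carries a nonzero smooth function with bounded support, then $H^{0,q}(P,\mathcal O(n))=0$ for all $q\ge1$ and $n\in\mathbb Z$, and holomorphic vector bundles of finite rank on $P$ are split.*

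(b) (Kotzev [K]) *If $P$ admits smooth partitions of unity, and $Y\subset P$ is a submanifold of finite codimension that is a complete intersection, then $H^{0,1}(Y,\mathcal O(n))=0$ for all $n$.*

Lempert also treats locally convex spaces with enough cutoff functions. Since the Dolbeault lemma is not available, (a) does not give the vanishing of the sheaf cohomology groups $H^q(P,\mathcal O(n))$. Ballico [B1] points out that this vanishing theorem is missing, and his results on subvarieties with a finite free resolution are conditional on it. To our knowledge this problem has remained open for $q\ge2$, as has the extension of (b) to $q\ge2$. We settle both. The main result is the following.

**Theorem 1.2.** *Let $X$ be any infinite dimensional Hausdorff locally convex space, and $\mathcal F$ a sheaf on $P$ with $\operatorname{hd}\mathcal F\le m$.*

(a) *There is an exact sequence $0\to\mathcal L_m\to\dots\to\mathcal L_0\to\mathcal F\to0$ over $P$ with each $\mathcal L_i$ split.*

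(b) *It can be chosen so that $\operatorname{rank}\mathcal L_i=\max_x\beta_i(\mathcal F,x)$ for all $i$. These maxima are attained on every projective subspace of sufficiently large finite dimension.*

(c) *$H^q(P,\mathcal F)=0$ for all $q\ge1$.*

(d) *The functors $M\mapsto\widetilde M$ and $\Gamma_*$ are exact, mutually inverse equivalences between finitely presented graded $S$-modules and perfect sheaves on $P$.*

No completeness, basis, or cutoff function is assumed. Theorem 7.1 shows that the ideal sheaf of any subvariety of finite codimension, however singular, is perfect. Theorem 7.2 extends Theorem 1.1(b) to all degrees and all finite rank bundles.

Like Lempert, we work with the lines through a point. We first show that deleting a point does not change cohomology. We then show that projection from a generic point lowers $\operatorname{hd}$ by one, which gives (a) by induction. The induction starts from the finite dimensional Babylonian tower theorem of Barth–Van de Ven, Sato, and Tyurin. Part (d) also uses a theorem of Erman, Sam, and Snowden.

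## 2. LOCAL RESULTS.

This section fixes conventions and proves that points are removable.

A function on an open subset of a locally convex space is *holomorphic* if it is continuous and holomorphic on finite dimensional affine slices. By the Schwarz lemma, local boundedness may replace continuity. The identity theorem and the Weierstrass preparation and division theorems hold with their usual proofs.

Cohomology means derived functor cohomology. For a subset $A$, the group $H^q(A,\mathcal F)$ refers to the topological restriction of $\mathcal F$. The analytic restriction $\mathcal F\otimes\mathcal O_\Pi$ to a submanifold $\Pi$ is written $\mathcal F_\Pi$.

Let $W$ be open in a locally convex space, and $w\in W$. If $T$ is a compact Hausdorff space and $\pi:T\times W\to W$ is the projection, then proper base change [St] gives
$$(R^q\pi_*\mathcal G)_w=H^q(T\times\{w\},\mathcal G) \tag{2.1}$$
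for every abelian sheaf $\mathcal G$. Cohomology on $T$ commutes with direct limits.

For an open neighborhood $V$ of $w$ let $B(V)$ be the Banach algebra of bounded holomorphic functions on $V$. If $T$ is a finite dimensional complex manifold and $\mathcal O_T^B$ is the sheaf of holomorphic functions with values in $B$, then the Cauchy estimates give
$$\mathcal O_{T\times W}|_{T\times\{w\}}=\varinjlim_V\mathcal O_T^{B(V)}. \tag{2.2}$$

**Proposition 2.1.** *Let $\mathcal F$ be a locally finitely presented sheaf.*

(a) *The set where $\mathcal F$ is not locally free is nowhere dense, and is locally defined by finitely many holomorphic equations.*

(b) *If $\operatorname{hd}\mathcal F\le m$ with $m\ge1$, and $\mathcal L\to\mathcal F$ is an epimorphism from a locally free sheaf of finite rank, then its kernel $\mathcal K$ has $\operatorname{hd}\mathcal K\le m-1$.*

*Proof.* (a) Take a presentation matrix on a connected open set, and let $\rho$ be its largest rank. The sheaf is free near a point exactly when the rank is constant near that point. By the identity theorem this means that some $\rho\times\rho$ minor is nonzero there.

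(b) Locally lift $\mathcal L\to\mathcal F$ to $\mathcal L\to\mathcal O^{r_0}$ in (1.1). Then $\mathcal O^{r_1}\oplus\mathcal L\to\mathcal O^{r_0}$ is onto, so its kernel $\mathcal N$ is locally free. The sequence $\dots\to\mathcal O^{r_2}\to\mathcal N\to\mathcal K\to0$ is exact. ∎

Next we recall the Koszul complex of the Euler field $\xi=\sum t_j\,\partial/\partial t_j$ on $\mathbb C^c\times W$. Let $\mathcal B$ be either $\mathcal O$ or, if $W$ lies in a Banach space, the sheaf of smooth functions with values in a fixed Banach space that are holomorphic in $t$. Let $\mathcal B'$ be the corresponding sheaf of holomorphic or smooth functions on $\{0\}\times W$. Let $\mathcal B_i$ consist of the forms of degree $i$ in $dt_1,\dots,dt_c$ with coefficients in $\mathcal B$.

**Proposition 2.2.** *Contraction with $\xi$ and restriction to $t=0$ give an exact sequence $0\to\mathcal B_c\to\dots\to\mathcal B_0\to\mathcal B'\to0$.*

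*Proof.* We use the homotopies in [P, Proposition 2.1]. Let $f$ be a germ killed by the differential. Where $t_j\ne0$ we have $f=i_\xi(t_j^{-1}dt_j\wedge f)$. At a point with $t=0$ put $\mu_s(t,y)=(st,y)$. Then $\mu_0^*f=0$, and Cartan's formula gives $s\frac{d}{ds}\mu_s^*f=i_\xi\mu_s^*d_tf$. Hence $f=i_\xi\int_0^1s^{-1}\mu_s^*d_tf\,ds$. ∎

**Proposition 2.3.** *Let $U$ be open in $X$ or in $P$, let $p\in U$, and let $\mathcal F$ be a sheaf on $U$ that is free of finite rank near $p$. Then $H^q(U,\mathcal F)\to H^q(U\setminus\{p\},\mathcal F)$ is bijective for all $q\ge0$.*

*Proof.* By excision it suffices to show that the local cohomology groups $H^q_{\{0\}}(X,\mathcal O)$ vanish for every infinite dimensional $X$.

*Step 1.* If $B$ is a Banach space and $\Delta\subset\mathbb C^k$ is a polydisc $\{\max|t_i|<\varepsilon\}$, then
$$H^q_c(\Delta,\mathcal O^B)=0\qquad(q<k). \tag{2.3}$$
This is Frenkel's computation [Fr]. Let $K=\{\max|t_i|\le r\}$, and for $I\subset\{1,\dots,k\}$ let $U_I=\{t\in\mathbb C^k:|t_i|>r\text{ for }i\in I\}$. The sheaf $\mathcal O^B$ is acyclic on Stein manifolds [Bu]. So $H^q_K(\mathbb C^k,\mathcal O^B)$ is the cohomology of the augmented Čech complex with terms $\bigoplus_{|I|=q}\mathcal O^B(U_I)$.

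Sort Laurent series by the set $J$ of variables with negative exponent. This splits the complex into $2^k$ summands. The summand of $J$ is a fixed vector space tensored with the augmented cochain complex of the simplex on the complement of $J$. It is exact unless $|J|=k$, and in that case it lies in degree $k$. Letting $r\uparrow\varepsilon$ proves (2.3).

*Step 2.* Write $X=\mathbb C^k\times X''$, and let $W\subset X''$ be open. Put $M=\mathbb C^k\times W$, $L=\{0\}\times W$, and $\Omega_\varepsilon=\Delta\times W$. Let $\mathcal G$ be $\mathcal O|_{\Omega_\varepsilon}$ extended by zero to $M$. It is supported in $\overline\Delta\times W$. By (2.1)–(2.3) its direct images on $W$ vanish in degrees $q<k$, and therefore so does $H^q(M,\mathcal G)$. Thus
$$H^q(M,\mathcal O)\cong H^q(M\setminus\Omega_\varepsilon,\mathcal O)\qquad(q\le k-2).$$

The sets $M\setminus\Omega_{1/\nu}$ exhaust $M\setminus L$, and each lies in the interior of the next. Their cohomology groups in degrees $\le k-2$ form constant inverse systems. The Mittag-Leffler theorem [KS, Proposition 2.7.1] gives $H^q(M,\mathcal O)\cong H^q(M\setminus L,\mathcal O)$ in these degrees. Hence $H^q_L(M,\mathcal O)=0$ for $q\le k-2$.

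*Step 3.* Apply Step 2 to $W=X''$ and to $W=X''\setminus\{0\}$. With $L=\{0\}\times X''$, the exact sequence
$$H^{q-1}_{L\setminus\{0\}}(X\setminus\{0\},\mathcal O)\to H^q_{\{0\}}(X,\mathcal O)\to H^q_L(X,\mathcal O)$$
shows that the middle group vanishes for $q\le k-2$. As $k$ is arbitrary, it vanishes for all $q$. ∎

## 3. FAMILIES OF LINES.

Here we study direct images under $\pi:\mathbb P^1\times W\to W$, where $W$ is open in a locally convex space. Twists are by the pullback of $\mathcal O_{\mathbb P^1}(1)$. Fix $w\in W$ and put $\ell=\mathbb P^1\times\{w\}$. Laurent expansion, (2.1), and (2.2) give
$$R^q\pi_*\mathcal O(n)=\mathcal O_W\otimes H^q(\mathbb P^1,\mathcal O(n)). \tag{3.1}$$

**Proposition 3.1.** *Let $\mathcal V$ be a locally free module of finite rank over the sheaf of rings $\mathcal O_{\mathbb P^1\times W}|_\ell$. Then $H^q(\ell,\mathcal V)=0$ for $q\ge2$, and $H^1(\ell,\mathcal V(n))=0$ for large $n$.*

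*Proof.* For all small $V$ the sheaf $\mathcal V$ is defined by holomorphic transition matrices $g_{ij}$ with entries in $B=B(V)$, on a fixed finite covering of $\mathbb P^1$. They define a locally free $\mathcal O^B$-module $\mathcal V_B$, and $\mathcal V=\varinjlim\mathcal V_B$. Their values $g^0_{ij}$ at $w$ define an ordinary vector bundle $V_0$. After shrinking the covering, the Schwarz lemma and the Cauchy estimates show that $g_{ij}-g_{ij}^0\to0$ in $C^1$ as $V$ shrinks.

Take a subordinate smooth partition of unity $\chi_k$, and put $h_i=\sum_k\chi_kg_{ik}g^0_{ki}$. Then $g_{ij}h_j=h_ig^0_{ij}$ and $h_i\to1$ in $C^1$. So for small $V$ the $h_i$ identify our bundle smoothly with $V_0\otimes B$. Its Cauchy–Riemann operator becomes $\bar\partial+a$, where $a=h_i^{-1}\bar\partial h_i$ tends to $0$ uniformly.

Let $\mathcal C$ be the sheaf of continuous $(0,1)$-forms with values in $V_0\otimes B$. Let $\mathcal D$ be the sheaf of continuous sections of $V_0\otimes B$ whose distributional $\bar\partial$ is continuous. By the Cauchy transform and Weyl's lemma,
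$$0\to\mathcal V_B\to\mathcal D\xrightarrow{\ \bar\partial+a\ }\mathcal C\to0$$
is a fine resolution. This proves the first claim.

After twisting we may assume that $V_0$ is a sum of bundles $\mathcal O(k)$ with $k\ge-1$. On such a summand $\bar\partial$ has the right inverse
$$Tf(t)=\frac1\pi\int_{\mathbb C}\Big(\frac{1+t\bar s}{1+|s|^2}\Big)^{k+1}\frac{f(s)}{t-s}\,dA(s).$$
In the Fubini–Study metrics its kernel is bounded by a constant divided by the distance from $t$ to $s$. So $T$ is bounded in the supremum norms, with a bound independent of $B$. For small $V$ the operator $(\bar\partial+a)T=1+aT$ is therefore invertible, and $H^1(\mathbb P^1,\mathcal V_B)=0$. Now pass to the direct limit. ∎

**Proposition 3.2.** *Let $\mathcal F$ be locally finitely presented near $\ell$, and locally free near some point of $\ell$.*

(a) *$H^q(\ell,\mathcal F)=0$ for $q\ge2$, and $H^1(\ell,\mathcal F(n))=0$ for large $n$.*

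(b) *If $H^1(\ell,\mathcal F(-1))=0$, then finitely many sections generate $\mathcal F$ over some $\mathbb P^1\times V$.*

*Proof.* (a) By Proposition 2.1(a), $\mathcal F$ is locally free at all but finitely many points of $\ell$. Near an exceptional point take a presentation matrix of largest rank $\rho$. Choose a $\rho\times\rho$ minor that has no zero on a punctured disc in $\ell$ about this point. The generators belonging to the remaining rows form a basis of $\mathcal F$ along the punctured disc.

Glue the free module on these generators to $\mathcal F|_\ell$, at each exceptional point. This gives a sheaf $\mathcal V$ as in Proposition 3.1 and a map $\mathcal V\to\mathcal F|_\ell$ whose kernel and cokernel have finite support. Hence $H^q(\ell,\mathcal V(n))\to H^q(\ell,\mathcal F(n))$ is onto for $q\ge1$.

(b) Let $x\in\ell$, and let $\lambda$ be a nonzero linear form on $\mathbb P^1$ that vanishes at $x$. The kernel and cokernel of $\lambda:\mathcal F(-1)|_\ell\to\mathcal F|_\ell$ are supported at $x$. So the image has $H^1=0$, and $H^0(\ell,\mathcal F)\to\mathcal F_x/\lambda\mathcal F_x$ is onto. By Nakayama's lemma $H^0(\ell,\mathcal F)$ generates $\mathcal F_x$. Compactness of $\ell$ and (2.1) finish the proof. ∎

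**Proposition 3.3.** *Let $\mathcal F$ be a sheaf on $\mathbb P^1\times W$ with $\operatorname{hd}\mathcal F\le m$, $m\ge1$. Suppose that for every fiber $\ell$ of $\pi$ the sheaf $\mathcal F$ is locally free near some point of $\ell$, and $H^1(\ell,\mathcal F_\ell)=0$. Then $R^1\pi_*\mathcal F=0$ and $\operatorname{hd}\pi_*\mathcal F\le m-1$.*

*Proof.* We work near a fixed $w$. Repeated use of Propositions 3.2 and 2.1(b) gives, over some $\mathbb P^1\times V$, an exact sequence
$$\mathcal L_{m+2}\to\dots\to\mathcal L_0\to\mathcal F\to0,\qquad\mathcal L_j=\mathcal O(-n_j)^{r_j},\quad n_j\ge1.$$
Let $\mathcal Z_j\subset\mathcal L_j$ be the kernels. They are perfect, and locally free wherever $\mathcal F$ is. So $R^2\pi_*\mathcal Z_j=0$ by Proposition 3.2(a).

By (3.1), $\pi_*\mathcal L_j=0$, hence $\pi_*\mathcal Z_j=0$, and $C_j=R^1\pi_*\mathcal L_j$ is free of finite rank. We obtain exact sequences
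$$0\to\pi_*\mathcal F\to R^1\pi_*\mathcal Z_0\to C_0\to R^1\pi_*\mathcal F\to0,$$
$$0\to R^1\pi_*\mathcal Z_j\to C_j\to R^1\pi_*\mathcal Z_{j-1}\to0\qquad(j\ge1).$$
Thus the complex $C_\bullet$ has $H_0=R^1\pi_*\mathcal F$, $H_1=\pi_*\mathcal F$, and $H_j=0$ for $2\le j\le m+1$.

Its fiber at $w$ is the complex of vector spaces $C_\bullet(w)=H^1(\ell,(\mathcal L_\bullet)_\ell)$. The homology sheaves of $(\mathcal L_\bullet)_\ell$ in degrees $j\le m+1$ are $\mathcal T_j=\mathcal Tor_j(\mathcal F,\mathcal O_\ell)$. The two hypercohomology spectral sequences on the curve $\ell$ give
$$0\to H^1(\ell,\mathcal T_j)\to H_j(C_\bullet(w))\to H^0(\ell,\mathcal T_{j-1})\to0.$$
By (1.1), $\mathcal T_{m+1}=0$ and $\mathcal T_m$ is locally a subsheaf of a free $\mathcal O_\ell$-module. Since $m\ge1$, the sheaf $\mathcal T_m$ also has finite support, so it vanishes. Finally $H^1(\ell,\mathcal T_0)=0$ by assumption. Therefore $C_\bullet(w)$ is exact in degrees $0$ and $m+1$.

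Exactness in degree $0$ shows that $C_1\to C_0$ is onto near $w$. So $R^1\pi_*\mathcal F=0$ there, and the kernel $C_1'$ is free. Exactness in degree $m+1$ and semicontinuity of rank show that $C_{m+1}\to C_m$ has constant rank near $w$. So in the exact sequence
$$C_{m+1}\to C_m\to\dots\to C_2\to C_1'\to\pi_*\mathcal F\to0$$
the first map has locally free cokernel (for $m=1$ this map is $C_2\to C_1'$). Replacing the first two terms by this cokernel gives a free resolution of length $m-1$. ∎

## 4. VANISHING FOR LINE BUNDLES.

We now blow up a point of $P$ and compute the cohomology of $\mathcal O(n)$.

Given $p=[e]\in P$, write $X=\mathbb Ce\oplus X'$ with $X'$ closed, and put $P'=P(X')$ and $P^\circ=P\setminus\{p\}$. Let $\widehat P$ be the set of pairs $(x,w)\in P\times P'$ with $x$ on the line through $p$ and $w$. It has projections $\sigma:\widehat P\to P$ and $\pi:\widehat P\to P'$.

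Over an affine chart $W=\{w\in X':\lambda(w)=1\}$ of $P'$ we have
$$\pi^{-1}W=\mathbb P^1\times W,\qquad\sigma([a:b],w)=[ae+bw].$$
The divisor $D=\sigma^{-1}(p)$ is given by $b=0$, and $\sigma$ identifies $\widehat P\setminus D$ with $P^\circ$. On $\mathbb P^1\times W$ both $\sigma^*\mathcal O(1)$ and $\mathcal O(D)$ are isomorphic to the pullback of $\mathcal O_{\mathbb P^1}(1)$. On $P^\circ$ we have $\pi^*\mathcal O_{P'}(n)=\mathcal O(n)$.

**Theorem 4.1.** *For all $n\in\mathbb Z$ we have $H^0(P,\mathcal O(n))=S_n$, and $H^q(P,\mathcal O(n))=0$ for $q\ge1$.*

*Proof.* A section of $\mathcal O(n)$ is a holomorphic function on $X\setminus\{0\}$ that is homogeneous of degree $n$. It extends to $X$ by Proposition 2.3, and is a polynomial on every finite dimensional subspace. So it belongs to $S_n$.

Let $\gamma\in H^q(P,\mathcal O(n))$ with $q\ge1$. Let $\mathcal G\subset\mathcal O(n)$ be the extension by zero of $\mathcal O(n)|_{P^\circ}$. The quotient is supported at $p$, so $\gamma$ lifts to $H^q(P,\mathcal G)$. Pull the lift back to $H^q(\widehat P,\sigma^{-1}\mathcal G)$. The sheaf $\sigma^{-1}\mathcal G$ has zero stalks on $D$, so it is a subsheaf of
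$$\mathcal N=\sigma^*\mathcal O(n)\otimes\mathcal O(-(n+1)D).$$
We get a class in $H^q(\widehat P,\mathcal N)$ whose restriction to $P^\circ$ is $\gamma|_{P^\circ}$.

Locally over $P'$ the sheaf $\mathcal N$ is the pullback of $\mathcal O_{\mathbb P^1}(-1)$. By (3.1) all its direct images under $\pi$ vanish, so $H^q(\widehat P,\mathcal N)=0$. Hence $\gamma|_{P^\circ}=0$, and $\gamma=0$ by Proposition 2.3. ∎

## 5. RESOLUTIONS.

In this section we prove parts (a), (b), and (c) of Theorem 1.2. The letters $\Pi,\Pi'$ denote projective subspaces of $P$ of finite positive dimension.

The Babylonian tower theorem [BV, Sa, T] says that a vector bundle on $\mathbb P^d$ is split if it extends to a vector bundle on $\mathbb P^N\supset\mathbb P^d$ for every $N>d$. See [C] for a short proof.

**Proposition 5.1.** *Every locally free sheaf $\mathcal F$ of finite rank on $P$ is split.*

*Proof.* We use induction on the rank. Each $\mathcal F_\Pi$ is split by the tower theorem. The degrees of the summands do not depend on $\Pi$, since any two subspaces lie in a third. Twist so that the largest degree is $0$. Then $H^0(\Pi',\mathcal F_{\Pi'})\to H^0(\Pi,\mathcal F_\Pi)$ is bijective for $\Pi\subset\Pi'$, and nonzero sections have no zeros. So the bundle has a nowhere vanishing section $s$ over $P$, a priori discontinuous, that is holomorphic on each $\Pi$.

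We show that $s$ is bounded near any given point $x_0$. Choose $p\ne x_0$, and use the notation of §4, with $x_0$ on the line $\ell_{w_0}$. Put a continuous norm on $\sigma^*\mathcal F$ near this fiber, and let $\mu(w)=\max_{\ell_w}|s|$.

Suppose that $\mu(w_\nu)\to\infty$ along a net $w_\nu\to w_0$. Apply Montel's theorem in finitely many trivializations that cover $\ell_{w_0}$. A subnet of the sections $s|_{\ell_{w_\nu}}/\mu(w_\nu)$ then converges uniformly to a holomorphic section over $\ell_{w_0}$ of maximum norm $1$. The limit vanishes at $p$, because $s(p)$ is a fixed vector. This is impossible, as nonzero sections over a line have no zeros.

Thus $s$ is locally bounded, hence holomorphic. The quotient $\mathcal F/\mathcal Os$ is locally free, and so is split by induction. The extension splits because $\operatorname{Ext}^1(\mathcal O(k),\mathcal O)=H^1(P,\mathcal O(-k))=0$. ∎

The space of lines through a point is not compact, so we need a uniform choice of twist. The argument adapts Mumford's boundedness proof [M, Lecture 14].

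**Proposition 5.2.** *If $\operatorname{hd}\mathcal F\le m$ and $p\in P$, then there is an $n_0$ such that $H^1(\ell,\mathcal F_\ell(n))=0$ for all $n\ge n_0$ and all lines $\ell$ through $p$.*

*Proof.* Let $\mathbf F_\Pi$ be the derived pullback of $\mathcal F$ to $\Pi$. Locally it is obtained by restricting the free sheaves in (1.1). Its cohomology sheaves are coherent and lie in degrees $-m,\dots,0$, the top one being $\mathcal F_\Pi$. Write $H^i(\Pi,n)$ for the hypercohomology of $\mathbf F_\Pi(n)$, and $h^i(\Pi,n)$ for its dimension. We use three facts.

(i) For large $n$ we have $H^i(\Pi,n)=0$ for $i\ge1$, and $H^0(\Pi,n+1)$ is spanned by products of linear forms with $H^0(\Pi,n)$. This follows from Serre's theorems applied to the cohomology sheaves.

(ii) If $\dim\Pi\ge m+2$, then $H^1(\Pi,n)=0$ for $n\ll0$. Indeed, the dual complex has coherent cohomology sheaves $\mathcal H^a$, $0\le a\le m$. The group $H^1(\Pi,n)$ is filtered by subquotients of the groups $\operatorname{Ext}^{1+a}(\mathcal H^a,\mathcal O_\Pi(n))$. As $1+a<\dim\Pi$, these vanish for $n\ll0$ by Serre duality.

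(iii) If $\Pi$ is a hyperplane in $\Pi'$, there is a long exact sequence
$$\dots\to H^i(\Pi',n-1)\to H^i(\Pi',n)\to H^i(\Pi,n)\to H^{i+1}(\Pi',n-1)\to\cdots.$$

Fix $\Pi\ni p$ of dimension $m+2$, and $n_1$ such that (i) holds on $\Pi$ for $n\ge n_1$. The number $b=\sum_nh^1(\Pi,n)$ is finite by (i) and (ii). Let $\Pi'\supset\Pi$ be any subspace of dimension $m+3$.

For $i\ge2$ and $n\ge n_1$ the map $H^i(\Pi',n-1)\to H^i(\Pi',n)$ is injective. So these groups vanish, by (i) on $\Pi'$. By (ii) and (iii), $h^1(\Pi',n)\le b$ for all $n$.

For $n\ge n_1$ the map $H^1(\Pi',n-1)\to H^1(\Pi',n)$ is onto. If it is bijective, then $H^0(\Pi',n)\to H^0(\Pi,n)$ is onto. By (i) the same then holds for all larger $n$. So $h^1(\Pi',\cdot)$ is constant from there on, hence zero. Thus $h^1(\Pi',n)$ decreases strictly until it vanishes. We conclude that $H^i(\Pi',n)=0$ for $i\ge1$ and $n\ge n_1+b$.

Every line $\ell$ through $p$ lies in such a $\Pi'$. Applying (iii) $m+2$ times gives $H^1(\ell,n)=0$ for $n\ge n_1+b+m+2$. Since $\ell$ is a curve, $H^1(\ell,n)=H^1(\ell,\mathcal F_\ell(n))$. ∎

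*Proof of Theorem 1.2(a), (b), (c).* (a) We use induction on $m$, for all $X$ at once. The case $m=0$ is Proposition 5.1. Let $m\ge1$, and choose a point $p$ near which $\mathcal F$ is free. Then $\sigma^*\mathcal F$ is locally free near $D$ and equals $\mathcal F$ on $P^\circ$. So $\operatorname{hd}\sigma^*\mathcal F\le m$.

Take $n>n_0$, with $n_0$ as in Proposition 5.2. Over each chart of $P'$, Proposition 3.3 applies to $\sigma^*(\mathcal F(n))$ and to $\sigma^*(\mathcal F(n-1))$. The first application shows that $\mathcal G=\pi_*\sigma^*(\mathcal F(n))$ has $\operatorname{hd}\mathcal G\le m-1$. The second, with (2.1) and Proposition 3.2(b), shows that $\pi^*\mathcal G\to\sigma^*(\mathcal F(n))$ is onto.

By induction $\mathcal G$ is a quotient of a split sheaf on $P'$. Pulling back to $P^\circ$ and untwisting, we get a split sheaf $\mathcal L_0$ on $P$ and an epimorphism $\mathcal L_0|_{P^\circ}\to\mathcal F|_{P^\circ}$. It extends across $p$ by Proposition 2.3.

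The extension is onto at $p$ as well. Otherwise finitely many holomorphic functions, the minors of size $\operatorname{rank}\mathcal F_p$, would have an isolated common zero at $p$. This cannot happen on a slice whose dimension exceeds their number. The kernel of $\mathcal L_0\to\mathcal F$ has $\operatorname{hd}\le m-1$ by Proposition 2.1(b). Applying the induction hypothesis to it proves (a).

(b) By Theorem 4.1 the differentials are matrices of homogeneous polynomials. A nonzero constant entry lets us split off a summand $\mathcal O(k)\xrightarrow{\sim}\mathcal O(k)$. So we may assume that all nonzero entries have positive degree. If there are $N$ of them, they have a common zero $x$ on every $\Pi$ of dimension at least $N$. At $x$ all differentials vanish, so $\beta_i(\mathcal F,x)=\operatorname{rank}\mathcal L_i$. At every other point $\beta_i\le\operatorname{rank}\mathcal L_i$. (Compare the proofs of Theorems 1 and 2 in [C].)

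(c) This follows from (a) and Theorem 4.1 by dimension shifting. ∎

## 6. GAGA.

It remains to compare sheaves with modules. We quote two algebraic results.

The first is [ESS, Theorem 2.2]. Let $R$ be a nonnegatively graded algebra with $R_0=\mathbb C$. Suppose that for each nonzero homogeneous $f$ of positive degree there is a homogeneous derivation $\partial$ of negative degree with $\partial f\ne0$. Then $R$ is a polynomial ring on a set of homogeneous generators.

Directional derivatives show that this applies to $S$. A finite presentation involves only finitely many of the generators. Hence $S$ is a coherent factorial domain, and each finitely presented graded $S$-module has a finite resolution by graded free modules of finite rank.

The second is the Buchsbaum–Eisenbud–Northcott criterion [BH, Theorem 9.1.6]. Over any commutative ring, a complex $0\to F_m\to\dots\to F_0$ of finite free modules is exact in positive degrees if and only if $\operatorname{grade}I_i\ge i$ for $1\le i\le m$. Here $I_i$ is the ideal of minors of $F_i\to F_{i-1}$ of size $\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}F_j$. Grade is defined by Koszul homology. It does not decrease under flat extension, and it is at least the length of any regular sequence in the ideal.

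For $x\in P$ choose a continuous linear form $\lambda$ with $\lambda(x)\ne0$. The map $f\mapsto f/\lambda^{\deg f}$ makes $\mathcal O_x$ an $S$-algebra, and $\widetilde M_x=M\otimes_S\mathcal O_x$.

**Proposition 6.1.** *Let $I\subset S$ be a proper finitely generated homogeneous ideal.*

(a) *There is a splitting $X=\mathbb C^c\oplus X'$, and hence $S=S'[t_1,\dots,t_c]$, such that $S'\to S/I$ is injective and finite.*

(b) *$\operatorname{grade}I\mathcal O_x\ge\operatorname{grade}I$ for every $x\in P$.*

*Proof.* (a) Consider the finite dimensional subspaces of $X$ on which $I$ has no zero but the origin. Their dimension is at most the number of generators of $I$. Let $\mathbb C^c$ be one of largest dimension, and $X'$ a closed complement.

If $h\in I\cap S'$ were homogeneous with $h(x')\ne0$ for some $x'\in X'$, then $\mathbb C^c+\mathbb Cx'$ would be a larger such subspace. So $I\cap S'=0$. The quotient of $S/I$ by the elements of positive degree in $S'$ is finite dimensional. By the graded Nakayama lemma $S/I$ is finite over $S'$.

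(b) Let $K'$ be the fraction field of $S'$. By (a), $I$ generates a proper ideal of $K'[t_1,\dots,t_c]$. Therefore $\operatorname{grade}I\le c$.

We may assume that $x$ is a zero of $I$, as the unit ideal has infinite grade. Then the component $x'$ of $x$ in $X'$ is nonzero, and we take $\lambda\in S'_1$. By (a), $I$ contains monic polynomials $q_j\in S'[t_j]$, $1\le j\le c$. In the chart $\lambda=1$, each $q_j$ is a unit times a Weierstrass polynomial in $t_j-t_j(x)$. By Weierstrass division, $\mathcal O_x/(q_1)$ is free over the ring of germs independent of $t_1$, and that ring contains $q_2,\dots,q_c$. By induction $q_1,\dots,q_c$ is a regular sequence in $\mathcal O_x$. ∎

*Proof of Theorem 1.2(d).* Let $M$ be finitely presented and graded, and $F_\bullet\to M$ a finite graded free resolution. By the criterion above and Proposition 6.1(b), $F_\bullet\otimes_S\mathcal O_x$ is exact in positive degrees for every $x$.

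Thus $\widetilde M$ is perfect, and $\operatorname{Tor}_i^S(M,\mathcal O_x)=0$ for $i\ge1$. Hence $M\mapsto\widetilde M$ is exact. The functor $\Gamma_*$ is exact on perfect sheaves by (c). Applying it to $\widetilde F_\bullet\to\widetilde M$ and using Theorem 4.1, we see that the natural map $M\to\Gamma_*\widetilde M$ is an isomorphism.

By (a) every perfect sheaf $\mathcal F$ is the cokernel of a polynomial matrix, so it has the form $\widetilde M$. Therefore $\widetilde{\Gamma_*\mathcal F}\to\mathcal F$ is an isomorphism too. ∎

In particular, kernels, images, and cokernels of globally defined maps between perfect sheaves on $P$ are perfect.

## 7. SUBVARIETIES AND DOLBEAULT GROUPS.

We finish with applications to subsets of finite codimension.

A *variety* $Y\subset P$ is the common zero set of finitely many continuous homogeneous polynomials of positive degree. (For Banach spaces, Ramis's version of Chow's theorem [R] shows that closed analytic subsets of finite pure codimension are of this form.) A nonempty closed set $Y$ is a *submanifold of codimension $c\ge1$* if locally, in a suitable affine chart $\mathbb C^c\times X''$, it is the graph of a holomorphic map from an open subset of $X''$ to $\mathbb C^c$. In either case let $\mathcal I_Y$ be the sheaf of all germs that vanish on $Y$, and $\mathcal O_Y=\mathcal O/\mathcal I_Y$.

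**Theorem 7.1.** *Let $Y\subset P$ be a variety or a submanifold of finite codimension.*

(a) *$\mathcal I_Y$ and $\mathcal O_Y$ are perfect, and every section of $\mathcal O_Y(n)$ is the restriction of a continuous polynomial.*

(b) *Every locally free $\mathcal O_Y$-module $\mathcal E$ of finite rank is a sum of sheaves $\mathcal O_Y(n)$, and $H^q(Y,\mathcal E)=0$ for $q\ge1$.*

(c) *Suppose that $P$ has projective subspaces of arbitrarily large finite dimension at whose points $\mathcal I_Y$ is generated by $c$ germs. Then $\Gamma_*\mathcal I_Y$ is generated by $c$ homogeneous polynomials. In particular, every submanifold of finite codimension is a complete intersection.*

For towers of finite dimensional varieties, the splitting in (b) is due to Tyurin [T] in the smooth case and to Coandă [C] in the locally Cohen–Macaulay case. For (c) see [BV, T, Fl]. Ballico [B2] gave a complete intersection criterion in Banach spaces, and conjectured that his result extends to more general spaces.

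*Proof.* (a) For a submanifold, $\mathcal O_Y$ is perfect by Proposition 2.2, and then so is $\mathcal I_Y$.

Let $Y$ be a variety. Its equations lie in a subring of $S$ generated by finitely many of the polynomial generators of §6. So the radical of the ideal they generate is a finite intersection of finitely generated homogeneous primes. By exactness in Theorem 1.2(d), it suffices to prove $\widetilde I=\mathcal I_Y$ when $Y$ is the zero set of one such prime $I\ne0$.

Fix $x\in Y$, and use the notation of Proposition 6.1 and its proof. The points of $Y$ over $x'$ in the chart $\lambda=1$ are finite in number. After a generic linear change of $t$, the coordinate $t_1$ separates them and generates the fraction field of $S/I$ over $K'$. Its minimal polynomial $Q$ lies in $S'[t_1]$, since $S'$ is factorial, and is homogeneous.

Choose a nonzero homogeneous multiple $\delta\in S'$ of the discriminant of $Q$, and $r_j\in S'[t_1]$, with $\delta t_j-r_j\in I$ for $j\ge2$. After $\delta$ is inverted, $I$ is generated by $Q$ and these elements.

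Let $f\in\mathcal O_x$ vanish on $Y$, and let $Q_x$ be the Weierstrass polynomial of $Q$ at $x$. Divide $f$ by the $q_j$, eliminate $t_2,\dots,t_c$, and divide by $Q_x$. This gives
$$\delta^Nf\equiv r\pmod{I\mathcal O_x}$$
for some $N$, where $r$ is a polynomial in $t_1$ of degree less than $\deg Q_x$ whose coefficients are holomorphic germs at $x'$.

If $y'$ is near $x'$ and $\delta(y')\ne0$, then $Q_x(\cdot,y')$ has distinct roots. Each root is the first coordinate of a point of $Y$ over $y'$. These points stay bounded, because they are zeros of the $q_j$. They tend to $x$ as $y'\to x'$, because $t_1$ separates the points over $x'$. Hence $r(\cdot,y')$ vanishes at all these roots, and so $r=0$.

Multiplication by $\delta$ is injective on $S/I$. By exactness it is injective on $\mathcal O_x/I\mathcal O_x$ as well. Thus $f\in I\mathcal O_x$, as required.

The claim about sections follows from $H^1(P,\mathcal I_Y(n))=0$.

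(b) By (a), $H^0(Y,\mathcal O_Y)=\mathbb C$. So $Y$ is connected, and $\mathcal E$ has constant rank $r$. Extended by zero to $P$, the sheaf $\mathcal E$ is perfect, and hence acyclic. Theorem 1.2(b) gives an epimorphism $\bigoplus_{i=1}^r\mathcal O_Y(n_i)\to\mathcal E$. An epimorphism between locally free sheaves of equal finite rank is an isomorphism.

(c) Theorem 1.2(b) gives an epimorphism onto $\mathcal I_Y$ from a split sheaf of rank at most $c$. Apply the exact functor $\Gamma_*$. ∎

**Theorem 7.2.** *Let $X$ be a Banach space such that $P$ admits smooth partitions of unity, e.g., a Hilbert space. If $Y\subset P$ is a submanifold of finite codimension, and $F\to Y$ is a holomorphic vector bundle of finite rank, then $H^{0,q}(Y,F)=0$ for all $q\ge1$.*

*Proof.* By Theorem 7.1 we may assume that $F=\mathcal O_Y(n)$ and that $\mathcal I_Y$ is generated by polynomials $f_1,\dots,f_c$ of degrees $d_1,\dots,d_c$, where $c$ is the codimension. Let
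$$\mathcal K_i=\Lambda^i\Big(\bigoplus_j\mathcal O(-d_j)\Big)\otimes\mathcal O(n)$$
be their Koszul complex. Let $\mathcal A^\bullet$ and $\mathcal A_Y^\bullet$ be the Dolbeault complexes of sheaves of smooth $(0,\bullet)$-forms on $P$ and $Y$. We claim that the restriction map
$$\operatorname{Tot}(\mathcal K_\bullet\otimes_{\mathcal O}\mathcal A^\bullet)\to\mathcal A_Y^\bullet(n) \tag{7.1}$$
is a quasi-isomorphism. No local exactness of either Dolbeault complex is needed for this.

Off $Y$ the Koszul complex is locally contractible, and the claim is clear. Near a point of $Y$ the $f_j$ have independent differentials. So they serve as the coordinates $t$ of a chart in $\mathbb C^c\times W$, and the Koszul differential becomes $i_\xi$.

Let $\mathcal B^q\subset\mathcal A^q$ consist of the forms that contain no $d\bar t_j$ and are holomorphic in $t$. The Dolbeault lemma in the finitely many variables $t$ holds with smooth parameters, by the usual Cauchy transforms. It shows that $\mathcal B^\bullet\to\mathcal A^\bullet$ is a quasi-isomorphism. As $\mathcal K_\bullet$ is a bounded complex of free modules, we may replace $\mathcal A^\bullet$ by $\mathcal B^\bullet$ in (7.1). By Proposition 2.2, $\mathcal K_\bullet\otimes\mathcal B^q$ is a resolution of $\mathcal A^q_Y(n)$ for each $q$. This proves the claim.

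Both sides of (7.1) are bounded below complexes of fine sheaves. So their complexes of global sections have the same cohomology. On the left, the cohomology in degree $q$ is filtered by subquotients of the groups $H^{0,q+i}(P,\mathcal K_i)$, $0\le i\le c$.

Partitions of unity on $P$ give a nonzero smooth function with bounded support on a hyperplane of $X$, and hence on $X$. By Theorem 1.1(a) all these groups vanish when $q\ge1$. ∎

Finally, the uniform bound on the length of (1.1) cannot be dropped from Theorem 1.2(a). Take $X=\ell_2$, $I_n=(x_1,\dots,x_n)^n$, and $\mathcal J=\bigcap_n\widetilde{I_n}$. Where $x_N\ne0$ only the terms with $n<N$ matter. So by Theorem 1.2(d) the nonzero ideal sheaf $\mathcal J$ has a finite free resolution near every point. A global section of $\mathcal J(d)$, however, is a polynomial of degree $d$ that vanishes to order $d+1$ at some point. Hence $\Gamma_*\mathcal J=0$.
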